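\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,enumerate}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathrm i}
\newcommand{\E}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\db}{\bar\partial}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\im}{Im}
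\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\begin{document}

\title[Recurrence coefficients and logarithmic singularities]{Recurrence Coefficients for Weights with Logarithmic Singularities: Magnus' Conjecture for All Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42C05; 34M50; 45E05; 45M05}

\begin{abstract}
We prove the conjecture of Magnus on the recurrence coefficients of Jacobi weights with a logarithmic singularity at an endpoint, for all exponents $\alpha,\beta>-1$ and weights with coefficients of class $C^{2,\delta}$. We compute the two constants in the conjecture and extend it to a complete expansion in powers of $1/\log n$. Singularities in the bulk and more general slowly varying factors are covered as well. Counterexamples show that $C^{2,\delta}$ cannot be replaced by $C^2$, so the conjecture is false without a regularity hypothesis. The proof converts the Riemann--Hilbert problem into a $\db$-problem with bounded coefficient and needs no explicit local parametrix.
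\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $w$ be a weight on $(-1,1)$. Its orthonormal polynomials $p_n$ determine the recurrence coefficients $a_n\in\R$, $b_n>0$ through
\[
xp_n(x)=b_np_{n+1}(x)+a_np_n(x)+b_{n-1}p_{n-1}(x).
\]
Let $\alpha,\beta>-1$ and suppose that
\begin{equation}\label{limits}
\lim_{x\to-1}\frac{w(x)}{(1+x)^\beta}\quad\text{and}\quad\lim_{x\to1}\frac{w(x)}{-(1-x)^\alpha\log(1-x)}\quad\text{are finite and positive.}
\end{equation}
The conjecture of Magnus \cite{Mag}, in the form recorded in \cite[Section 1.1]{DP}, is that for some constants $B$, $C$,
\begin{equation}\label{magnus}
\begin{aligned}
a_n&=\frac{\beta^2-\alpha^2}{4n^2}+\frac{2B}{n^2\log n}+\frac{2C}{n^2\log^2n}+o\big((n\log n)^{-2}\big),\\
b_n&=\frac12-\frac{\alpha^2+\beta^2-\frac12}{8n^2}+\frac{B}{n^2\log n}+\frac{C}{n^2\log^2n}+o\big((n\log n)^{-2}\big).
\end{aligned}
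\end{equation}
Our main result is the following. We write $\psi=\Gamma'/\Gamma$, and $\gamma$ for Euler's constant.

\begin{Theorem}\label{main}
Let $\alpha,\beta>-1$, $0<\delta<1$ and
\[
w(x)=(1-x)^\alpha(1+x)^\beta\Big(h_1(x)\log\frac1{1-x}+h_0(x)\Big),
\]
where $h_0,h_1\in C^{2,\delta}[-1,1]$ are real, $h_1(1)>0$, and the last factor is positive on $[-1,1)$. Put
\[
L=\log n+\ell,\qquad \ell=\frac{h_0(1)}{2h_1(1)}-\frac{\log2}{2}-\psi(\alpha+1).
\]
There are real numbers $q_3,q_4,\dots$, depending only on $\alpha$, such that for every $K\ge3$, as $n\to\infty$,
\begin{align*}
a_n&=\frac{\beta^2-\alpha^2}{4n^2}+\frac1{4n^2}\bigg(\frac\alpha L-\frac3{4L^2}+\sum_{k=3}^{K-1}\frac{q_k}{L^k}\bigg)+O\Big(\frac1{n^2\log^Kn}\Big),\\
b_n&=\frac12-\frac{\alpha^2+\beta^2-\frac12}{8n^2}+\frac1{8n^2}\bigg(\frac\alpha L-\frac3{4L^2}+\sum_{k=3}^{K-1}\frac{q_k}{L^k}\bigg)+O\Big(\frac1{n^2\log^Kn}\Big).
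\end{align*}
Here $q_3=\frac\alpha{12}\big(\pi^2-6\psi'(\alpha+1)\big)$, and $q_4=0$ if $\alpha=0$. In particular, \eqref{magnus} holds with
\[
B=\frac\alpha8,\qquad C=-\frac3{32}-\frac{\alpha\ell}8.
\]
\end{Theorem}

Thus $C$ is a universal constant precisely when $\alpha=0$. For the weight studied in \cite{DP} we obtain a particularly simple formula.

\begin{Corollary}\label{cor}
For $w(x)=\log\frac2{1-x}$,
\begin{align*}
a_n&=\frac1{4n^2}-\frac3{16n^2(\log n+\gamma)^2}+O\Big(\frac1{n^2\log^5n}\Big),\\
b_n&=\frac12-\frac1{16n^2}-\frac3{32n^2(\log n+\gamma)^2}+O\Big(\frac1{n^2\log^5n}\Big).
\end{align*}
\end{Corollary}

For a logarithmic singularity in the bulk, Magnus \cite{Mag} predicted an oscillating correction of order $1/(n\log n)$. We prove this with explicit amplitude and phase.

\begin{Theorem}\label{bulk}
Let $\alpha,\beta>-1$, $0<\delta<1$, $x_0=\cos\theta_0$ with $0<\theta_0<\pi$, and
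\[
w(x)=(1-x)^\alpha(1+x)^\beta\Big(h_1(x)\log\frac1{|x-x_0|}+h_0(x)\Big),
\]
where $h_0,h_1\in C^{1,\delta}[-1,1]$ are real, $h_1(x_0)>0$, and the last factor is positive on $[-1,1]\setminus\{x_0\}$. Put
\[
L=\log\frac{2n}{\sin\theta_0}+\gamma+\frac{h_0(x_0)}{h_1(x_0)},\qquad
\vartheta=\frac{\sin\theta_0}\pi\,\mathrm{p.v.}\!\int_0^\pi\frac{\log(w(\cos\theta)\sin\theta)}{\cos\theta-\cos\theta_0}\,\dd\theta.
\]
Then
\begin{align*}
a_n&=-\frac{\sin\theta_0}{2n}\Big(\frac1L-\frac{\pi^2}{6L^3}\Big)\sin(2n\theta_0+\vartheta)+O\Big(\frac1{n\log^4n}\Big),\\
b_n&=\frac12-\frac{\sin\theta_0}{4n}\Big(\frac1L-\frac{\pi^2}{6L^3}\Big)\sin((2n+1)\theta_0+\vartheta)+O\Big(\frac1{n\log^4n}\Big).
\end{align*}
\end{Theorem}

Both theorems are instances of Theorem~\ref{general}, which allows a general class of slowly varying factors, such as arbitrary real powers of the logarithm. Our last result shows that the smoothness assumptions are sharp on the H\"older scale, and that \eqref{limits} alone does not imply \eqref{magnus}.

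\begin{Theorem}\label{sharp}
Let $\alpha,\beta>-1$.
\begin{enumerate}[(i)]
\item Let $w$ be as in Theorem~\ref{main} and $r=2$, or as in Theorem~\ref{bulk} and $r=1$. Let $J\subset(-1,1)$ be a nondegenerate compact interval, not containing $x_0$ in the second case. There is a real $U\in C^r[-1,1]$, supported in $J$, such that
\[
\limsup_{n\to\infty}\,n^r\log n\,\big|b_n(w\E^U)-b_n(w)\big|=\infty.
\]
Hence both theorems fail for $\delta=0$, and for $r=2$ the weight $w\E^U$ violates \eqref{magnus} for all $B$, $C$.
\item There is a weight, positive and real analytic on $(-1,1)$, which satisfies \eqref{limits} and violates \eqref{magnus} for all $B$, $C$.
\end{enumerate}
\end{Theorem}

\subsection{State of the art}
To our knowledge, \eqref{magnus} was previously established only for the weights $\log\frac{2k}{1-x}$. Conway and Deift \cite{CD} treated $k>1$, where $(\alpha,\beta)=(0,0)$. Deift and Piorkowski \cite{DP} treated $k=1$, where $(\alpha,\beta)=(0,1)$. Both papers obtain $B=0$ and $C=-\frac3{32}$, with remainder $O(n^{-2}\log^{-3}n)$. Corollary~\ref{cor} shows that this remainder is attained for $k=1$.

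For algebraic singularities and jumps with an analytic background, explicit parametrices are available and the asymptotics are known in great detail; see \cite{KMVV,Va,FMS} for the interval and \cite{MMS,DIK} for the circle. Perturbations of finite smoothness have been studied by the $\db$-method of McLaughlin and Miller \cite{MM}, recently by Trogdon \cite{Tr} for Jacobi-type weights. In the language of time series, Inoue \cite{In} found the leading term of the Verblunsky coefficients for certain measures with one regularly varying singularity, under sign and monotonicity assumptions. The leading term alone does not give \eqref{magnus}, which requires differences of Verblunsky coefficients up to $o((n\log n)^{-2})$.

\subsection{Relation of the present work to \cite{CD} and \cite{DP}}
Those papers compare the Riemann--Hilbert (RH) problem with a classical one by means of uniform resolvent bounds in $L^2$. We also argue by comparison, but we use none of their results. The proof rests on three observations.

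First, the weight can be made constant near each singular point, on an arc of length of order $1/n$, and the difference can be removed by a triangular Cauchy transform. After the lenses are opened as in \cite{DZ,MM}, this leaves a $\db$-problem with bounded coefficient, whatever the exponents are. Its scaling limit is solved by the Fredholm alternative and a vanishing lemma, an approach familiar from \cite{Zh,DKMVZ,KM}; see also \cite{Pi}. Second, several consecutive Verblunsky coefficients can be read off from a single RH problem, so no estimate has to be differenced in $n$. Third, once an expansion is known to exist, its coefficients follow from an elementary estimate for the Christoffel function.

\subsection{Outline of the paper}
\begin{itemize}
\item Section~\ref{sAux} introduces the admissible weights and the auxiliary functions.
\item Section~\ref{sModel} solves the model problem attached to one singular point.
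\item Section~\ref{sRH} analyzes the RH problem and gives the asymptotics of the Verblunsky coefficients.
\item Section~\ref{sAs} computes the expansion and proves Theorems~\ref{main} and~\ref{bulk}.
\item Section~\ref{sCounter} proves Theorem~\ref{sharp}.
\item Appendix~\ref{app} contains the proofs of three technical lemmas.
\end{itemize}

\subsection{Notation}
We write $\zeta=\xi+\I y$, $\jb\zeta=1+|\zeta|$, $\db=\frac12(\partial_\xi+\I\partial_y)$ and $F^\#(\zeta)=\overline{F(\bar\zeta)}$. Subscripts $\pm$ on a function of $\zeta$ denote boundary values on $\R$ from above and below. Area measure is $\dd A$, and $\delta_\R$ is length measure on $\R$, so that a jump $F_+-F_-=a$ contributes $\frac\I2a\,\delta_\R$ to the distribution $\db F$. The matrix units are $e_{12}$, $e_{21}$, and $\sigma_3=\operatorname{diag}(1,-1)$. From now on $C$ denotes a generic constant, except in references to \eqref{magnus}. We fix an even $\chi\in C^\infty(\R)$, supported in $[-1,1]$, with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$.

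Given $r\in\{1,2\}$, $\delta\in(0,1)$ and an interval $I=[x-d,x+d]$, let $\|F\|_I$ be the norm of $s\mapsto F(x+ds)$ in $C^{r,\delta}[-1,1]$. Then
\begin{equation}\label{alg}
\|F_1F_2\|_I\le C\|F_1\|_I\|F_2\|_I,\qquad \|\E^{\I F}\|_I\le C(1+\|F\|_I)^3\quad\text{for real }F.
\end{equation}
Let $I_\xi$ and $I'_\xi$ be the intervals centered at $\xi$ with half-lengths $\jb\xi/2$ and $\jb\xi/4$. The space $\cA_\sigma$ consists of the functions on $\R$ with $\sup_\xi\jb\xi^{-\sigma}\|F\|_{I_\xi}<\infty$. Using $I'_\xi$ instead gives an equivalent norm.

\section{Auxiliary functions}\label{sAux}

\subsection{Admissible weights on the circle}
Throughout, $z=\E^{\I\theta}$. For a $2\pi$-periodic weight $f$, let $\Phi_n$ be the monic orthogonal polynomials of $f\,\dd\theta/2\pi$, and let $\Phi_n^*(z)=z^n\overline{\Phi_n(1/\bar z)}$. The Verblunsky coefficients $\alpha_n$ are defined by
\begin{equation}\label{szrec}
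\Phi_{n+1}=z\Phi_n-\bar\alpha_n\Phi_n^*,\qquad \Phi_{n+1}^*=\Phi_n^*-\alpha_nz\Phi_n .
\end{equation}

\begin{Definition}\label{adm}
Fix $\rho\in(0,1]$. A real $v\in C^\infty(\R)$ is \emph{slow} if $|v^{(k)}(t)|\le C_k\jb t^{-\rho k}$ for all $k\ge1$. A weight $f$ is \emph{$r$-admissible}, $r\in\{1,2\}$, if
\[
f(\theta)=\E^{u(\theta)}\prod_{j=1}^m|z-z_j|^{2\lambda_j}\exp v_j(-\log|z-z_j|),
\]
where $z_j=\E^{\I\theta_j}$ are $m\ge2$ distinct points, $\lambda_j>-\frac12$, the $v_j$ are slow, and $u$ is a real continuous periodic function such that, for some $\delta\in(0,1)$,
\begin{equation}\label{ureg}
\|u-u(\theta)\|_{[\theta-d/2,\theta+d/2]}\le Cd^\delta\qquad\text{whenever }d:=\operatorname{dist}\Big(\theta,\bigcup_j(\theta_j+2\pi\mathbb Z)\Big)>0.
\end{equation}
\end{Definition}

Every $u\in C^{r,\delta}$ satisfies \eqref{ureg}. The condition $m\ge2$ is harmless, since one may add a point with $\lambda_j=0$ and $v_j=0$. Only large arguments of $v_j$ matter, since any other change can be absorbed into $u$.

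Let $J_j\ni0$ be the interval for which $\theta_j+J_j$ extends halfway to the neighbouring singular point on either side. Its length is at most $\pi$. The function $\log|\E^{\I\theta}-1|-\log|\theta|$ is smooth on $(-2\pi,2\pi)$ and vanishes at $0$, and all derivatives of $v_j$ are bounded. Therefore
\begin{equation}\label{local}
\log f(\theta_j+\theta)=2\lambda_j\log|\theta|+v_j(-\log|\theta|)+u_j(\theta),\qquad \|u_j-u_j(0)\|_I\le C|I|^\delta,
\end{equation}
for all intervals $I\subset\frac74J_j$ whose length is comparable to their distance from $0$. The constant $u_j(0)$ may be subtracted here because \eqref{ureg} can be summed over dyadic scales.

\subsection{The Szeg\H o function and its extension}
For a real function $\varphi$ on $\R$ that vanishes on $[-\frac12,\frac12]$, put
\[
\cS\varphi(\zeta)=\frac1{\pi\I}\int_\R\Big(\frac1{x-\zeta}-\frac1x\Big)\varphi(x)\,\dd x,\qquad y>0.
\]
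Its real part is the Poisson integral of $\varphi$, and $\cS\varphi(0)=0$.

\begin{Lemma}\label{LS}
Let $0<\sigma<1$ and $|\varphi(x)|\le A\jb x^\sigma$ on $\R$. If $\|\varphi\|_{I_\xi}\le A\jb\xi^\sigma$ for some $\xi$, then $\|(\cS\varphi)_+\|_{I'_\xi}\le CA\jb\xi^\sigma$. If $\|\varphi\|_{[-5,5]}\le A$, then $|\cS\varphi(\zeta)|\le CA$ for $|\zeta|\le4$. The constant $C$ depends only on $r,\delta,\sigma$.
\end{Lemma}

Fix a complex-valued $\mathsf k\in C_c^\infty(-1,1)$ with $\int s^j\mathsf k(s)\,\dd s=\I^j$ for $j=0,1,2$. We extend functions on $\R$ to $y\ge0$ by the standard almost analytic extension
\[
\cE F(\xi+\I y)=\int F(\xi+ys)\mathsf k(s)\,\dd s,
\]
and we set $\varpi(\zeta)=\jb\xi^{-r-\delta/2}\E^{-|y|/2}$.

\begin{Lemma}\label{LE}
For $y>0$,
\begin{align}
|\db\cE F(\zeta)|&\le Cy^{r-1+\delta}\jb\xi^{-r-\delta}\|F\|_{I'_\xi}\qquad\text{if }y\le\jb\xi/4,\label{E1}\\
|\db\cE F(\zeta)|&\le Cy^{-1}\sup_{|x-\xi|\le y}|F(x)|.\label{E2}
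\end{align}
In particular, $\E^{-y}|\db\cE F(\zeta)|\le C\|F\|_{\cA_\sigma}\jb\xi^{\sigma-\delta/2}\varpi(\zeta)$ for $0\le\sigma\le\delta/2$.
\end{Lemma}

Let $\cB$ be the Banach space of measurable $2\times2$ matrix functions $W$ on $\C$, normed by $\|W/\varpi\|_\infty$. For a bounded row vector or matrix $X$, put
\[
\cK_WX(\zeta)=\frac1\pi\iint_\C\frac{X(\zeta')W(\zeta')}{\zeta-\zeta'}\,\dd A(\zeta'),\qquad\text{so that}\quad\db\cK_WX=XW.
\]

\begin{Lemma}\label{LK}
We have $\iint\varpi(\zeta')|\zeta-\zeta'|^{-1}\dd A(\zeta')\le C/\jb\zeta$. For $W\in\cB$, the operator $\cK_W$ is compact on $L^\infty(\C)$, has norm at most $C\|W\|_\cB$, and takes values in the continuous functions.
\end{Lemma}

These three lemmas are proved in Appendix~\ref{app}.

\subsection{The transformation matrix}\label{ssG}
Let $\varphi\in\cA_\sigma$, $\sigma<1$, be real and vanish on $[-\frac12,\frac12]$, and let $g\in L^1(\R)$ be supported in $[-1,1]$. The pair $(\varphi,g)$ represents the weight $\E^\varphi+g$. Define
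\[
D=\E^{\cS\varphi/2},\qquad S=\E^{\I\im(\cS\varphi)_+},\qquad E=\cE S,\qquad q(\zeta)=\frac{\chi(|\zeta|/4)}{2\pi\I}\int\frac{g(x)\,\dd x}{x-\zeta}.
\]
On $\R$ we have $DD^\#=\E^\varphi$ and $E=1/E^\#=S=D/D^\#$. Put
\begin{equation}\label{HG}
\begin{gathered}
H=\mat0{-D}{1/D}{\E^{\I\zeta}E/D}\ \ (y>0),\qquad
H=\mat{\E^{-\I\zeta}D^\#}0{E^\#/D^\#}{\E^{\I\zeta}/D^\#}\ \ (y<0),\\
G=\mat1{-\E^{-\I\zeta}q}01H .
\end{gathered}
\end{equation}
Both matrices have determinant $1$, and direct multiplication gives
\begin{equation}\label{Hjump}
\mat1{\E^{-\I\xi}\E^{\varphi}}01H_+=H_-\qquad\text{on }\R.
\end{equation}
Off the real axis, $W:=G^{-1}\db G$ is given by
\begin{equation}\label{W}
W=-\E^{-\I\zeta}\,\db q\begin{pmatrix}H_{22}\\-H_{21}\end{pmatrix}\begin{pmatrix}H_{21}&H_{22}\end{pmatrix}+
\begin{cases}\E^{\I\zeta}\,\db E\;e_{12},&y>0,\\ \E^{-\I\zeta}\,\db E^\#\;e_{21},&y<0.\end{cases}
\end{equation}
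The first term is supported in the annulus $2\le|\zeta|\le4$, where $|\db q|\le C\|g\|_{L^1}$. The singularity of the weight therefore enters $W$ only through bounded quantities.

\section{The model problem}\label{sModel}

Fix $\lambda>-\frac12$ and a slow function $v$. For large $t$, put
\[
F_t(\xi)=2\lambda\log|\xi|+v(t-\log|\xi|)-v(t),\qquad F_\infty(\xi)=2\lambda\log|\xi|.
\]
For $t\le\infty$, let $\varphi_t=(1-\chi)F_t$ and $g_t=\E^{F_t}-\E^{\varphi_t}$. We denote by $D_t$, $S_t$, $W_t$ the corresponding objects from Section~\ref{ssG}.

\subsection{Expansion of the coefficient}
Assign the weight $k$ to $v^{(k)}(t)$. We say that a Banach space valued function $X_t$ \emph{has an expansion} if, for every $K$,
\[
X_t=\sum_{k<K}X_k\big(v'(t),\dots,v^{(k)}(t)\big)+O(t^{-\rho K}),\qquad t\to\infty,
\]
where $X_k$ is a polynomial, homogeneous of weight $k$, whose coefficients do not depend on $v$. This property is preserved by bounded real-multilinear maps, and by maps that are analytic near $X_0$.

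\begin{Proposition}\label{Pexp}
For every $\sigma>0$, the functions $\varphi_t$ and $S_t$ have expansions in $\cA_\sigma$. The function $W_t$ has an expansion in $\cB$, with leading term $W_\infty$.
\end{Proposition}

\begin{proof}
Since $\jb t\le\jb{t-s}\jb s$, we have $|v^{(k)}(t-s)|\le C_kt^{-\rho k}\jb s^k$. By Taylor's formula,
\begin{equation}\label{taylor}
v(t-s)-v(t)=\sum_{k=1}^{K-1}\frac{v^{(k)}(t)}{k!}(-s)^k+O\big(t^{-\rho K}\jb s^{2K}\big).
\end{equation}
Each $s$-derivative of the remainder is also $O(t^{-\rho K})$ times a power of $\jb s$. With $s=\log|\xi|$, this gives the expansion of $\varphi_t$ in every $\cA_\sigma$. By Lemma~\ref{LS}, $\im(\cS\varphi_t)_+$ has an expansion in every $\cA_\sigma$, and $D_t^{\pm1}$ has one in the supremum norm on $\{|\zeta|\le4,\ y>0\}$.

Write $S_t=S_\infty\E^{\I\Delta}$. The function $\Delta$ is real and $O(t^{-\rho})$ in every $\cA_\sigma$, and
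\[
\E^{\I\Delta}=\sum_{k<K}\frac{(\I\Delta)^k}{k!}+\frac{(\I\Delta)^K}{(K-1)!}\int_0^1(1-s)^{K-1}\E^{\I s\Delta}\,\dd s.
\]
Since $\sigma$ is arbitrary, \eqref{alg} yields the expansion of $S_t$.

For $|\xi|\le1$ we have $|v(t-\log|\xi|)-v(t)|\le Ct^{-\rho}\,|\log|\xi||$. As $2\lambda>-1$, Taylor's formula for the exponential and \eqref{taylor} give an expansion of $g_t$ in $L^1$. The claim for $W_t$ now follows from \eqref{W} and Lemma~\ref{LE}.
\end{proof}

\subsection{Uniform invertibility of the model operator}

\begin{Proposition}\label{Pinv}
The operator $1-\cK_{W_\infty}$ is invertible on $L^\infty(\C)$.
\end{Proposition}

\begin{proof}
By compactness it suffices to prove injectivity. We omit the subscript $\infty$. Let $X=\cK_WX$ be a bounded row vector. Then $X$ is continuous, $X=O(1/\jb\zeta)$ and $\db X=XW$. Hence $Z=(Z_1,Z_2):=XG^{-1}$ is analytic off $\R$.

The vector $XH^{-1}$ is continuous up to $\R$ from both sides, and its jump is given by \eqref{Hjump}. Its first component is $Z_1$, which is therefore entire. Its second component is $Z_2-Z_1\E^{-\I\zeta}q$. Thus, as distributions,
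\begin{equation}\label{Z2}
\db Z_2=\tfrac\I2Z_1\E^{-\I\xi}(\E^\varphi+g)\,\delta_\R=\tfrac\I2Z_1\E^{-\I\xi}|\xi|^{2\lambda}\,\delta_\R.
\end{equation}
For $|\zeta|>4$ we have $q=0$, and $E$ is bounded. So \eqref{HG} gives
\begin{equation}\label{Zgrowth}
\begin{aligned}
Z_1&=O(|\zeta|^{-1})/D,& Z_2&=O(|\zeta|^{-1})D&&(y>0),\\
Z_1&=O(|\zeta|^{-1})\E^{\I\zeta}/D^\#,& Z_2&=O(|\zeta|^{-1})\E^{-\I\zeta}D^\#&&(y<0).
\end{aligned}
\end{equation}
The function $T=\E^{\I\zeta}Z_2Z_1^\#$ is therefore $O(|\zeta|^{-2})$ in both half-planes, and $\db T=\frac\I2|Z_1|^2|\xi|^{2\lambda}\delta_\R$. Testing against $\chi(|\zeta|/R)$ and letting $R\to\infty$, we find $\int|Z_1|^2|\xi|^{2\lambda}\dd\xi=0$. So $Z_1=0$, and $Z_2$ is entire by \eqref{Z2}.

Since $|\varphi|\le C\log\jb\xi$, the function $D$ grows at most polynomially. By \eqref{Zgrowth}, $Z_2$ is a polynomial that decays exponentially along the negative imaginary axis. Hence $Z_2=0$ and $X=0$.
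\end{proof}

It follows that $1-\cK_{W_t}$ has a uniformly bounded inverse for large $t$. We define
\[
M_t=(1-\cK_{W_t})^{-1}I,\qquad m_0(t)=\frac1\pi\iint M_tW_t\,\dd A,\qquad m_1(t)=\frac1\pi\iint\zeta M_tW_t\,\dd A,
\]
and
\begin{equation}\label{LN}
\Lambda(t)=\I\,(m_0)_{12},\qquad N(t)=(m_1)_{12}-(m_0)_{12}(m_0)_{22}.
\end{equation}
The integrals converge because $W_t$ does not depend on $r$, so we may take $r=2$. By Proposition~\ref{Pexp}, $\Lambda$ and $N$ have expansions, whose coefficients depend only on $\lambda$. If $\lambda=0$ and $v=0$, then $W_t=0$ and $\Lambda=N=0$.

\section{The Riemann--Hilbert problem on the unit circle}\label{sRH}

Let $f$ be $r$-admissible, let $n$ be large, and put $t=\log n$ and $\eta=\delta/16$. An index $j$ on a model quantity refers to the data $(\lambda_j,v_j)$. We work on the cylinder $\theta\in\C/2\pi\mathbb Z$, whose upper half corresponds to $|z|<1$.

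\subsection{The Fokas--Its--Kitaev problem}
Let $\mathcal C h(z)=\frac1{2\pi\I}\oint_{|s|=1}\frac{h(s)}{s-z}\,\dd s$. As in \cite{FIK,BDJ}, consider
\[
Y=\mat{\Phi_n}{\mathcal C(s^{-n}\Phi_nf)}{-\|\Phi_{n-1}\|^{-2}\Phi_{n-1}^*}{-\|\Phi_{n-1}\|^{-2}\mathcal C(s^{-n}\Phi_{n-1}^*f)}.
\]
Orthogonality gives $Yz^{-n\sigma_3}\to I$ as $z\to\infty$. Each row $(Y_1,Y_2)$ satisfies $\db Y_2=\frac\I2Y_1z^{-n}f\,\delta_\R$ in the variable $\theta$.

\subsection{Transformation to a $\db$-problem}
Put $c_j=n^{-2\lambda_j}\E^{v_j(t)+u_j(0)}$. By \eqref{local},
\begin{equation}\label{scaled}
\log\big(f(\theta_j+\xi/n)/c_j\big)=F_{j,t}(\xi)+u_j(\xi/n)-u_j(0).
\end{equation}
Define a positive weight $f_n$ of class $C^{r,\delta}$ by
\[
\log f_n(\theta_j+\xi/n)=\chi(\xi)\log c_j+(1-\chi(\xi))\log f(\theta_j+\xi/n),\qquad|\xi|\le1,
\]
for each $j$, and by $f_n=f$ elsewhere. Let
\[
\varphi_{j,n}(\xi)=\log\frac{f_n(\theta_j+\xi/n)}{c_j}\quad(\xi\in\R),\qquad g_{j,n}(\xi)=\frac{(f-f_n)(\theta_j+\xi/n)}{c_j}\mathbf 1_{|\xi|\le1}.
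\]
The objects associated with this pair in Section~\ref{ssG} carry the subscript $j,n$.

Let $\mathsf D$ be the Szeg\H o function of $f_n$. It is the outer function in $|z|<1$ with $|\mathsf D|^2=f_n$ on the circle and with value $\mathsf D_0>0$ at $z=0$. We regard it as a function of $\theta$. Let $\vartheta_{j,n}$ be the value at $\theta_j$ of the conjugate function of $\log f_n$. Then
\begin{equation}\label{Dscale}
\mathsf D(\theta_j+\zeta/n)=c_j^{1/2}\E^{\I\vartheta_{j,n}/2}D_{j,n}(\zeta),
\end{equation}
because the logarithms of both sides have the same real part and agree at $\zeta=0$. Moreover,
\begin{equation}\label{phase}
\vartheta_{j,n}=\vartheta_j+O(n^{-\delta}),\qquad\vartheta_j:=\frac1{2\pi}\,\mathrm{p.v.}\!\int_{-\pi}^\pi\log f(\theta)\cot\frac{\theta_j-\theta}2\,\dd\theta.
\end{equation}
Indeed, near $\theta_j$ the difference $\log f-\log f_n$ is $\chi(\xi)$ times \eqref{scaled}, which is an even function plus $O(|\xi/n|^\delta)$. Each of the other singular points contributes $O(1/n)$.

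Put $\mathsf E=\chi(\im\theta)\,\cE(\mathsf D/\mathsf D^\#)$. Let $\mathsf q(\theta_j+\zeta/n)=c_jq_{j,n}(\zeta)$ for $|\zeta|\le4$, and $\mathsf q=0$ elsewhere. Define $\mathsf H$ and $\mathsf G$ by \eqref{HG}, with $D,E,q,\E^{\I\zeta}$ replaced by $\mathsf D,\mathsf E,\mathsf q,z^n$. Off the real axis, set
\[
R=\mathsf D_0^{-\sigma_3}Y\mathsf G,\qquad\mathsf W=\mathsf G^{-1}\db\mathsf G.
\]
The coefficient $\mathsf W$ is bounded and is supported in $|\im\theta|\le1$.

\begin{Proposition}\label{PR}
The matrix $R$ extends to a bounded continuous function on the cylinder, and
\begin{equation}\label{IE}
R(\theta)=I+\frac1\pi\iint\frac{\I}{\E^{\I(\theta-\theta')}-1}\,R(\theta')\mathsf W(\theta')\,\dd A(\theta').
\end{equation}
As a function of $z$ on $|z|\le\frac14$, it satisfies
\begin{equation}\label{ratio}
R_{22}(0)\frac{R_{12}(z)}{R_{22}(z)}=-\frac{\Phi_n(z)}{\Phi_{n-1}^*(z)}.
\end{equation}
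\end{Proposition}

\begin{proof}
For a row of $Y$, the singular part of the distribution $\db(Y_2-Y_1z^{-n}\mathsf q)$ is $\frac\I2Y_1z^{-n}f_n\delta_\R$, and the remaining part is bounded. Since $f_n$ is H\"older continuous, $Y_2-Y_1z^{-n}\mathsf q$ is continuous up to the real axis from both sides, with jump $Y_1z^{-n}f_n$. The analog of \eqref{Hjump} now shows that $R$ is continuous. Hence $\db R=R\mathsf W$ on the whole cylinder.

Also, $R$ is analytic at $z=0$ and tends to $I$ as $z\to\infty$. The difference of the two sides of \eqref{IE} is thus holomorphic and bounded, and it vanishes at $z=\infty$. So it is zero. Finally, for $|z|\le\frac14$ we have $R_{12}=-\mathsf D\Phi_n/\mathsf D_0$ and $R_{22}=\mathsf D_0\mathsf D\,\Phi_{n-1}^*/\|\Phi_{n-1}\|^2$, which gives \eqref{ratio}.
\end{proof}

\subsection{Comparison with the model}
Let $\Omega_j=\operatorname{diag}(z_j^n\E^{\I\vartheta_{j,n}},1)$ and $\Sigma_j=\{\zeta:\xi\in nJ_j,\ |y|\le n\}$. On $\Sigma_j$ define
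\[
R^{(j)}(\zeta)=\Omega_j^{-1}R(\theta_j+\zeta/n)\Omega_j,\qquad W^{(j)}(\zeta)=n^{-1}\Omega_j^{-1}\mathsf W(\theta_j+\zeta/n)\Omega_j,
\]
and let $W^{(j)}=0$ outside $\Sigma_j$. By \eqref{W} and \eqref{Dscale}, we have $W^{(j)}=W_{j,n}$ in the part of $\Sigma_j$ where $|y|\le n/2$.

\begin{Proposition}\label{Pcomp}
We have $\|W^{(j)}-W_{j,t}\|_\cB=O(n^{-\eta})$, and $R^{(j)}=M_{j,t}+O(n^{-\eta})$ uniformly on $\Sigma_j$.
\end{Proposition}

\begin{proof}
By \eqref{scaled} and \eqref{local}, $\|g_{j,n}-g_{j,t}\|_{L^1}=O(n^{-\delta})$, and
\[
\|\varphi_{j,n}-\varphi_{j,t}\|_{I_\xi}\le C(\jb\xi/n)^\delta\le Cn^{-\eta}\jb\xi^{2\eta},\qquad\xi\in nJ_j.
\]
For $\xi\notin nJ_j$ we have $|\varphi_{j,n}(\xi)|+|\varphi_{j,t}(\xi)|\le C\log\jb\xi\le Cn^{-\eta}\jb\xi^{2\eta}$. So Lemma~\ref{LS} applies to the difference, with $\sigma=2\eta$. It gives $D_{j,n}^{\pm1}-D_{j,t}^{\pm1}=O(n^{-\eta})$ for $|\zeta|\le4$. Together with \eqref{alg} and the identity $\E^{\I a}-\E^{\I b}=\I(a-b)\int_0^1\E^{\I(b+s(a-b))}\dd s$, it also gives
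\[
\|S_{j,n}-S_{j,t}\|_{I'_\xi}\le Cn^{-\eta}\jb\xi^{8\eta}=Cn^{-\eta}\jb\xi^{\delta/2},\qquad\xi\in nJ_j.
\]
Choose $\varepsilon\in(0,\frac12)$ with $[-5\varepsilon,5\varepsilon]\subset J_j$. We verify $|W^{(j)}-W_{j,t}|\le Cn^{-\eta}\varpi$ in three regions.
\begin{itemize}
\item For $\xi\in nJ_j$ and $|y|\le\varepsilon n$, this follows from the bounds above, \eqref{W}, \eqref{E1} and \eqref{E2}. We use \eqref{E2} only for $|y|>\jb\xi/4$, where it involves only points $|x|\le5|y|$.
\item For $\xi\in nJ_j$ and $|y|>\varepsilon n$, both matrices are $O(\E^{-|y|})$ by \eqref{E2}, since the functions being extended are unimodular.
\item For $\xi\notin nJ_j$, we have $W^{(j)}=0$, and $|W_{j,t}|\le C\jb\xi^{-\delta/4}\varpi$ by Lemma~\ref{LE} with $\sigma=\delta/4$.
\end{itemize}
This proves the first claim.

Let $\mathcal R=\sup_{|\im\theta|\le1}|R|$, which is finite, and take $\theta=\theta_j+\zeta/n$ with $\zeta\in\Sigma_j$ in \eqref{IE}. On the strip belonging to $\theta_j$, the kernel equals $(\theta-\theta')^{-1}+O(1)$, and $\iint|\mathsf W|\,\dd A=O(1/n)$. On the strip belonging to $\theta_l$, $l\ne j$, the kernel is bounded by a sum of finitely many terms $C|\theta+2\pi k-\theta'|^{-1}$. Each point $\theta+2\pi k$ stays a fixed distance away from $\theta_l$, so this strip contributes $O(\mathcal R/n)$ by Lemma~\ref{LK}. Thus
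\[
R^{(j)}=I+\cK_{W^{(j)}}R^{(j)}+O(\mathcal R/n)\qquad\text{on }\Sigma_j.
\]
If we extend $R^{(j)}$ outside $\Sigma_j$ as $I+\cK_{W^{(j)}}R^{(j)}$, this equation holds on $\C$. By the first claim and Proposition~\ref{Pinv}, the inverse of $1-\cK_{W^{(j)}}$ is uniformly bounded, and it differs from that of $1-\cK_{W_{j,t}}$ by $O(n^{-\eta})$. Hence $R^{(j)}=M_{j,t}+O(n^{-\eta}+\mathcal R/n)$. Taking the supremum over $j$ and $\zeta$ gives $\mathcal R=O(1)$, and the second claim follows.
\end{proof}

\subsection{The Verblunsky coefficients}

\begin{Theorem}\label{circle}
Let $f$ be $r$-admissible, $t=\log n$, and $\omega_j=\E^{\I(n\theta_j+\vartheta_j)}$. Then
\begin{equation}\label{V1}
\bar\alpha_{n-1}=-\frac1n\sum_{j=1}^m\omega_j\Lambda_j(t)+O(n^{-1-\eta}).
\end{equation}
If $r=2$, there are numbers $\mathsf p_j(n)=-\omega_j\Lambda_j(t)/n+O(n^{-1-\eta})$ such that, for each fixed $k\ge0$,
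\begin{equation}\label{V2}
\bar\alpha_{n-1-k}=\sum_{j=1}^mz_j^{-k}\Big(\mathsf p_j(n)-\frac{k\,\omega_jN_j(t)}{n^2}\Big)+O(n^{-2-\eta}).
\end{equation}
\end{Theorem}

\begin{proof}
Let $|z|\le\frac14$ and $x_j=z/z_j$. For $\theta'=\theta_j+\zeta/n$ with $\zeta\in\Sigma_j$, the kernel in \eqref{IE} is
\[
\frac{-\I}{1-x_j\E^{-\I\zeta/n}}=\frac{-\I}{1-x_j}-\frac\zeta n\,\frac{x_j}{(1-x_j)^2}+O(|\zeta/n|^2).
\]
Since $|\zeta/n|\le C$, keeping only the first $r$ terms leaves an error $O(|\zeta/n|^{r-1+\eta})$. The function $|\zeta|^{r-1+\eta}\varpi$ is integrable. Proposition~\ref{Pcomp} therefore gives
\[
R(z)=I+\sum_j\Big(\frac{A_j}{1-x_j}+\frac{B_jx_j}{(1-x_j)^2}\Big)+O(n^{-r-\eta}),
\]
with matrices independent of $z$,
\[
A_j=-\frac\I n\,\Omega_jm_{0,j}(t)\Omega_j^{-1}+O(n^{-1-\eta}),\qquad B_j=-\frac1{n^2}\,\Omega_jm_{1,j}(t)\Omega_j^{-1}+O(n^{-2-\eta}),
\]
where the terms with $B_j$ are absent if $r=1$. By \eqref{ratio}, $R_{12}(0)=\bar\alpha_{n-1}$. Together with \eqref{phase}, this proves \eqref{V1}.

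Now let $r=2$. Since $R_{22}(z)/R_{22}(0)=1+\sum_l(A_l)_{22}\frac{x_l}{1-x_l}+O(n^{-2})$, formula \eqref{ratio} yields
\[
-\frac{\Phi_n}{\Phi_{n-1}^*}=\sum_j\Big(\frac{(A_j)_{12}}{1-x_j}+\frac{(B_j)_{12}\,x_j}{(1-x_j)^2}\Big)-\sum_{j,l}\frac{(A_j)_{12}(A_l)_{22}\,x_l}{(1-x_j)(1-x_l)}+O(n^{-2-\eta}).
\]
A term with $j\ne l$ is a linear combination of $(1-x_j)^{-1}$ and $(1-x_l)^{-1}$, with coefficients $O(n^{-2})$. Collecting terms and using \eqref{LN}, we obtain
\begin{equation}\label{gen}
-\frac{\Phi_n}{\Phi_{n-1}^*}=\sum_j\Big(\frac{\mathsf p_j(n)}{1-x_j}-\frac{\omega_jN_j(t)}{n^2}\frac{x_j}{(1-x_j)^2}\Big)+O(n^{-2-\eta}),
\end{equation}
where $\mathsf p_j(n)=(A_j)_{12}+O(n^{-2})$.

Put $\mathsf B_n=\Phi_n/\Phi_n^*$. By \eqref{szrec}, the left side of \eqref{gen} equals $\bar\alpha_{n-1}-z\mathsf B_{n-1}$. The maximum principle then gives $\alpha_n=O(1/n)$ and $\mathsf B_n=O(1/n)$ on $|z|\le\frac14$. Consequently
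\[
\mathsf B_n=\frac{z\mathsf B_{n-1}-\bar\alpha_{n-1}}{1-\alpha_{n-1}z\mathsf B_{n-1}}=z\mathsf B_{n-1}-\bar\alpha_{n-1}+O(n^{-3}).
\]
Iterating, we see that the coefficient of $z^k$ on the left side of \eqref{gen} is $\bar\alpha_{n-1-k}+O(n^{-3})$. Cauchy's formula now gives \eqref{V2}.
\end{proof}

\section{Asymptotic analysis}\label{sAs}

\subsection{The relation between $\Lambda$ and $N$}
We study the model quantities through the test weight
\[
f_*(\theta)=|z-1|^{2\lambda}\exp v(-\log|z-1|).
\]
It is $2$-admissible, with the trivial second point $z_2=-1$. It is even, so its Verblunsky coefficients are real and $\omega_1=1$.

\begin{Proposition}\label{PLN}
There are real polynomials $P_k$ in $v',\dots,v^{(k)}$, homogeneous of weight $k$ and with coefficients depending only on $\lambda$, with the following property. For every $K\ge1$, the function $\Lambda^{[K]}=\sum_{k<K}P_k$ satisfies, at $t=\log n$,
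\[
\Lambda(t)=\Lambda^{[K]}(t)+O(t^{-\rho K}),\qquad N(t)=\Lambda^{[K]}(t)-\partial_t\Lambda^{[K]}(t)+O(t^{-\rho K}).
\]
\end{Proposition}

\begin{proof}
For $f_*$, formula \eqref{V2} with $k=0$ and $k=2$ gives
\[
\alpha_{n-3}-\alpha_{n-1}=-2N(\log n)/n^2+O(n^{-2-\eta}).
\]
So $\im N(\log n)=O(n^{-\eta})$, and at these points we may replace the terms of the expansion of $N$ by their real parts. Denote these by $\mathsf N_k$, and put $P_k=\sum_{l=0}^k\partial_t^l\mathsf N_{k-l}$. Differentiation raises the weight by one, and $P_k-\partial_tP_{k-1}=\mathsf N_k$. This proves the formula for $N$.

It follows that $e_n=\alpha_{n-1}+\Lambda^{[K]}(\log n)/n$ satisfies $e_{n-2}-e_n=O(n^{-2}\log^{-\rho K}n)$. Since $e_n\to0$, summation gives $e_n=O(n^{-1}\log^{-\rho K}n)$. Comparison with \eqref{V1} proves the formula for $\Lambda$.
\end{proof}

\subsection{The first four coefficients}
We use the following elementary inequality here and in Section~\ref{sCounter}.

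\begin{Lemma}\label{LC}
Let $\mathcal L\ne0$ be a linear functional on the polynomials of degree less than $n$. For a weight $f$, let $\mathfrak m(f)=\min\{\int|P|^2f:\mathcal LP=1\}$, with minimizer $\mathsf P$. Let $\mathbb E$ denote expectation for the probability density $|\mathsf P|^2f/\mathfrak m(f)$. Then, for real $U$ such that $f\E^{\pm U}$ are integrable,
\[
\frac1{\mathbb E\,\E^{-U}}\le\frac{\mathfrak m(f\E^U)}{\mathfrak m(f)}\le\mathbb E\,\E^U.
\]
\end{Lemma}

\begin{proof}
For the upper bound, use $\mathsf P$ as a trial polynomial. If $\mathcal LP=1$, then $P-\mathsf P$ is orthogonal to $\mathsf P$. Hence $\mathfrak m(f)^2=|\int P\bar{\mathsf P}f|^2\le\int|P|^2f\E^U\int|\mathsf P|^2f\E^{-U}$, which is the lower bound.
\end{proof}

\begin{Proposition}\label{Pcoef}
Let $\nu=\lambda+\frac12$ and $\tau=-\psi(\nu)-2\log2$. Then
\[
P_0=\lambda,\qquad P_1=-\frac{v'}2,\qquad P_2=-\frac{\tau v''}2,\qquad P_3=-\Big(\frac{\tau^2}4+\frac{\pi^2}{48}\Big)v'''-\frac{\psi'(\nu)}4v'v''.
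\]
In particular, if $v(t)=\kappa\log(t+t_0)$ for large $t$, and $L=t+t_0+\tau$, then
\begin{equation}\label{Llog}
\Lambda^{[K]}(t)=\lambda-\frac\kappa{2L}+\frac{\kappa(6\kappa\psi'(\nu)-\pi^2)}{24L^3}+O(L^{-4}),\qquad K\ge4.
\end{equation}
\end{Proposition}

\begin{proof}
For each $k\le3$, the monomials of weight $k$ have distinct degrees. It therefore suffices to verify the formulas for $v(t)=\kappa\log t$, $t\ge1$, with arbitrary $\kappa\in\R$. We take $v$ constant for $t\le0$, and $\rho=1$. With $\mathcal LP=P(1)$ and integration against $\dd\theta/2\pi$, put
\[
K_n(f)=\frac1{\mathfrak m(f)}=\sum_{k<n}\frac{|\Phi_k(1)|^2}{\|\Phi_k\|^2}.
\]
For an even weight, \eqref{szrec} gives
\begin{equation}\label{prod}
\frac{\Phi_n(1)^2}{\|\Phi_n\|^2}=\frac1{\|1\|^2}\prod_{k<n}\frac{1-\alpha_k}{1+\alpha_k}.
\end{equation}

\emph{Step 1: the pure power.} For $f^\lambda=|z-1|^{2\lambda}$, one has $\alpha_{n-1}=-\lambda/(n+\lambda)$ and $\|1\|^2=\Gamma(2\lambda+1)/\Gamma(\lambda+1)^2$; see \cite[Example 8.2.5]{Is}. Summing \eqref{prod}, we get
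\[
K_n(f^\lambda)=\E^{\mathsf g(\lambda)}\frac{\Gamma(n+2\lambda+1)}{\Gamma(n)},\qquad\E^{\mathsf g(\lambda)}=\frac{\Gamma(\lambda+1)^2}{\Gamma(2\lambda+1)\Gamma(2\lambda+2)}.
\]
By the duplication formula, $\mathsf g'=2c$, where $c=c(\lambda)=\tau-\frac1{2\nu}$.

The minimizer is
\[
\mathsf P(\E^{2\I\phi})=\E^{\I(n-1)\phi}\,C_{n-1}^{(\lambda+1)}(\cos\phi)\big/C_{n-1}^{(\lambda+1)}(1),
\]
with $C_{n-1}^{(\lambda+1)}$ the Gegenbauer polynomial. Indeed, orthogonality to $(1-z)z^k$, $0\le k\le n-2$, means that $\int_0^\pi C_{n-1}^{(\lambda+1)}(\cos\phi)\E^{\I(n-2-2k)\phi}\sin^{2\lambda+1}\!\phi\,\dd\phi=0$. The real part vanishes by parity, and the imaginary part by Gegenbauer orthogonality.

Put $x=n|\theta|/2$ for $|\theta|\le\pi$. We have $|\mathsf P|\le1$. The orthonormal Jacobi polynomials with parameters $a,b\ge-\frac12$ satisfy, by \cite{NEM},
\[
(1-s)^{a+1/2}(1+s)^{b+1/2}p_n(s)^2\le\frac{2\E}\pi\big(2+\sqrt{a^2+b^2}\big).
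\]
With $a=b=\nu$, this gives $|\mathsf P|\le Cx^{-\lambda-1}$. So the density of $x$ under $\mathbb E$ is at most $C\min(x^{2\lambda},x^{-2})$. Passing to the limit termwise in
\[
|\mathsf P|=\Big|{}_2F_1\Big(1-n,\,n+2\lambda+1;\,\nu+1;\,\sin^2\frac x{2n}\Big)\Big|,
\]
we see that this density converges to $2\nu J_\nu(x)^2/x$. Both statements are locally uniform in $\lambda$. The Weber--Schafheitlin integral \cite[(10.22.57)]{DLMF} gives
\[
\int_0^\infty J_\nu(x)^2x^{2s-1}\dd x=\frac{\Gamma(\frac12-s)\Gamma(\nu+s)}{2\sqrt\pi\,\Gamma(1-s)\Gamma(\nu+1-s)},\qquad-\nu<s<\tfrac12.
\]
Differentiating at $s=0$, we find that in the limit $-\log2x$ has mean $c$ and variance $\frac{\pi^2}{12}+\frac1{4\nu^2}$. Hence $\Delta=-\log|z-1|-\log n=-\log(2n\sin\frac xn)$ has uniform exponential tails, and
\begin{equation}\label{mom}
\mathbb E\Delta^2\to\mu_2:=c^2+\frac{\pi^2}{12}+\frac1{4\nu^2}.
\end{equation}
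This remains true if $\lambda$ is replaced by a sequence that converges to $\lambda$.

\emph{Step 2: the Christoffel function of $f_*$.} Let $t=\log n$ and $\lambda_t=\lambda-v'(t)/2$. Then
\[
f_*=\E^{v(t)-tv'(t)}f^{\lambda_t}\E^U,\qquad U=v(t+\Delta)-v(t)-v'(t)\Delta.
\]
By \eqref{taylor}, $U=\frac12v''(t)\Delta^2+O(t^{-3}\jb\Delta^6)$ and $U=O(t^{-2}\jb\Delta^4)$. Also $\E^{|U|}\le C\jb\Delta^C\E^{C|\Delta|/t}$. For the weight $f^{\lambda_t}$, \eqref{mom} therefore gives $\mathbb E\,\E^{\pm U}=1\pm\frac12\mu_2v''+o(t^{-2})$. Applying Lemma~\ref{LC} and expanding $\mathsf g(\lambda_t)$, we obtain
\begin{equation}\label{KG}
\log K_n(f_*)=\cG(t)+o(t^{-2}),\qquad\cG=2\nu t+\mathsf g(\lambda)-v-cv'+\tfrac14c'(\lambda)v'^2-\tfrac12\mu_2v''.
\end{equation}

\emph{Step 3: comparison.} Put $\cF_0=\cG-t+\log\cG'$, so that $\frac{\dd}{\dd n}\E^{\cG(\log n)}=\E^{\cF_0(\log n)}$. Since $\nu>0$, the sum of $\E^{\cF_0(\log k)}$ over all large $k<n$ equals $\E^{\cG(t)}(1+o(t^{-2}))$. We have
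\[
\log\cG'=\log2\nu-\frac{v'}{2\nu}-\frac{cv''}{2\nu}-\frac{v'^2}{8\nu^2}+O(t^{-3}),\quad c'(\lambda)=-\psi'(\nu)+\frac1{2\nu^2},\quad\mu_2+\frac c\nu=\tau^2+\frac{\pi^2}{12}.
\]
Hence
\begin{equation}\label{F0}
\cF_0=\text{const}+2\lambda t-v-\tau v'-\Big(\frac{\tau^2}2+\frac{\pi^2}{24}\Big)v''-\frac{\psi'(\nu)}4v'^2+O(t^{-3}).
\end{equation}
On the other hand, \eqref{prod}, \eqref{V1} and Proposition~\ref{PLN} show that for $f_*$,
\[
\Phi_n(1)^2/\|\Phi_n\|^2=\E^{\cF(t)+O(t^{-3})},
\]
where $\cF$ is a primitive of $2\Lambda^{[4]}$. Thus
\[
\cF-\cF_0=d\,t+d'\log t+d_0+d_1t^{-1}+d_2t^{-2}+O(t^{-3}).
\]
If one of $d,d',d_0$ were nonzero, the Stolz--Ces\`aro theorem would show that $K_n(f_*)\E^{-\cG(t)}$ tends to a limit in $[0,\infty]$ other than $1$. If $d_j$, $j\in\{1,2\}$, were the first nonzero coefficient, it would give $K_n(f_*)\E^{-\cG(t)}-1\sim d_jt^{-j}$. Both contradict \eqref{KG}. So all five coefficients vanish, and $2\Lambda^{[4]}$ is the derivative of the explicit part of \eqref{F0}. This proves the formulas for $P_0,\dots,P_3$.

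Finally, $P_1+P_2-\frac14\tau^2v'''$ is the Taylor polynomial of $-\frac12v'(t+\tau)$, which gives \eqref{Llog}.
\end{proof}

\subsection{The recurrence coefficients}
Let $w$ be a weight on $(-1,1)$, and put $f(\theta)=w(\cos\theta)|\sin\theta|$. The Verblunsky coefficients of $f$ are real, and the Geronimus relations \cite[Theorem 13.1.7]{Si} read
\begin{equation}\label{ger}
\begin{aligned}
2a_n&=(1-\alpha_{2n-1})\alpha_{2n}-(1+\alpha_{2n-1})\alpha_{2n-2},\\
4b_n^2&=(1-\alpha_{2n-1})(1-\alpha_{2n}^2)(1+\alpha_{2n+1}).
\end{aligned}
\end{equation}
We always include $z=\pm1$ among the singular points, and give conjugate points the same data $(\lambda_j,v_j)$.

\begin{Theorem}\label{general}
Let $K\ge1$, and evaluate all functions $\Lambda_j^{[K]}$ at $t=\log2n$.
\begin{enumerate}[(i)]
\item If $f$ is $1$-admissible, then
\begin{align*}
a_n&=\frac1n\sum_{0<\theta_j<\pi}\Lambda_j^{[K]}\sin\theta_j\,\sin(2n\theta_j+\vartheta_j)+O(n^{-1}t^{-\rho K}),\\
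b_n&=\frac12+\frac1{2n}\sum_{0<\theta_j<\pi}\Lambda_j^{[K]}\sin\theta_j\,\sin((2n+1)\theta_j+\vartheta_j)+O(n^{-1}t^{-\rho K}).
\end{align*}
\item Let $f$ be $2$-admissible with singular points $z=\pm1$ only, labelled by $\pm$. Put
\[
Q_\pm=\big(\Lambda_\pm^{[K]}-\tfrac12\big)^2+\partial_t\Lambda_\pm^{[K]}.
\]
Then
\[
a_n=\frac{Q_--Q_+}{4n^2}+O(n^{-2}t^{-\rho K}),\qquad b_n=\frac12-\frac{Q_++Q_--\frac12}{8n^2}+O(n^{-2}t^{-\rho K}).
\]
Moreover, for two such weights with the same $(\lambda_\pm,v_\pm)$, the recurrence coefficients differ by $O(n^{-2-\eta})$ for some $\eta>0$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Since $f$ is even, $\vartheta_j=0$ at $z=\pm1$, and conjugate points have opposite phases.

(i) By \eqref{V1} and Proposition~\ref{PLN}, for fixed $k$,
\[
\alpha_{2n+k-1}=-\frac1{2n}\Big(\Lambda_+^{[K]}+(-1)^k\Lambda_-^{[K]}+2\sum_{0<\theta_j<\pi}\Lambda_j^{[K]}\cos((2n+k)\theta_j+\vartheta_j)\Big)+O(n^{-1}t^{-\rho K}).
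\]
By \eqref{ger}, $2a_n=\alpha_{2n}-\alpha_{2n-2}+O(n^{-2})$ and $4b_n-2=\alpha_{2n+1}-\alpha_{2n-1}+O(n^{-2})$. The endpoint terms cancel in these differences, and (i) follows.

(ii) Apply \eqref{V2} with $\mathsf n=2n+2$ in place of $n$, so that $\omega_\pm=1$. Evaluate $\Lambda_\pm$ and $N_\pm$ at $\log\mathsf n$. For $0\le k\le3$ we get $\mathsf n\,\alpha_{2n+1-k}=-\Lambda_+-(-1)^k\Lambda_-+O(n^{-\eta})$. The terms $\mathsf p_\pm$ cancel in differences of step two, so
\begin{align*}
\mathsf n^2(\alpha_{2n}-\alpha_{2n-2})&=2(N_+-N_-)+O(n^{-\eta}),\\
\mathsf n^2(\alpha_{2n+1}-\alpha_{2n-1})&=2(N_++N_-)+O(n^{-\eta}).
\end{align*}
Inserting this into \eqref{ger} gives
\begin{align*}
\mathsf n^2a_n&=(\Lambda_-^2-N_-)-(\Lambda_+^2-N_+)+O(n^{-\eta}),\\
\mathsf n^2(4b_n^2-1)&=-2(\Lambda_+^2-N_+)-2(\Lambda_-^2-N_-)+O(n^{-\eta}).
\end{align*}
The main terms depend only on $(\lambda_\pm,v_\pm)$, which proves the last assertion. By Proposition~\ref{PLN}, $\Lambda_\pm^2-N_\pm=Q_\pm-\frac14+O(t^{-\rho K})$, which proves the formulas.
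\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have $1\mp x=\frac12|z\mp1|^2$ and $|\sin\theta|=\frac12|z-1||z+1|$. Thus $\lambda_+=\alpha+\frac12$ and $\lambda_-=\beta+\frac12$. Put $s=-\log|z-1|$ and $t_0=\frac12\log2+\frac{h_0(1)}{2h_1(1)}$. Near $\theta=0$,
\[
h_1\log\frac1{1-x}+h_0=2h_1\,(s+t_0)\Big(1+\frac{b(\theta)}{s+t_0}\Big),\qquad b\in C^{2,\delta},\quad b(0)=0.
\]
On intervals $I$ whose length is comparable to their distance from $0$, we have $\|b\|_I=O(|I|)$ and $\|(s+t_0)^{-1}\|_I=O(1)$. So the logarithm of the last factor satisfies \eqref{ureg}. Hence $f$ is $2$-admissible, with $\rho=1$, $v_-=0$, and $v_+(t)=\log(t+t_0)$ for large $t$.

Now $Q_-=\beta^2$. Each $P_k$ at $z=1$ equals $(t+t_0)^{-k}$ times a constant depending only on $\alpha$. With $\nu=\alpha+1$, we have $\log2n+t_0+\tau=\log n+\ell=L$. We re-expand in powers of $1/L$. By \eqref{Llog}, for $K\ge5$,
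\[
\Lambda_+^{[K]}-\frac12=\alpha-\frac1{2L}+\frac{\mathsf c_3}{L^3}+\frac{\mathsf c_4}{L^4}+\cdots,\qquad \mathsf c_3=\frac{6\psi'(\alpha+1)-\pi^2}{24},
\]
and therefore
\[
Q_+=\alpha^2-\frac\alpha L+\frac3{4L^2}+\frac{2\alpha\mathsf c_3}{L^3}+\frac{2\alpha\mathsf c_4-4\mathsf c_3}{L^4}+\cdots.
\]
Since $\psi'(1)=\pi^2/6$, we have $\mathsf c_3=0$ for $\alpha=0$. Theorem~\ref{general}(ii) completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Take $\alpha=0$, $\beta=1$ and
\[
h_1(x)=\frac{\chi(1-x)}{1+x},\qquad h_0(x)=\frac{w(x)}{1+x}-h_1(x)\log\frac1{1-x}.
\]
Both functions are smooth on $[-1,1]$, and $h_0(1)/h_1(1)=\log2$. Hence $\ell=\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bulk}]
We have $|x-x_0|=\frac12|z-\E^{\I\theta_0}||z-\E^{-\I\theta_0}|$. As in the proof of Theorem~\ref{main}, $f$ is $1$-admissible. The data at $\E^{\pm\I\theta_0}$ are $\lambda=0$ and $v(t)=\log(t+t_0)$, with $t_0=h_0(x_0)/h_1(x_0)-\log\sin\theta_0$. For $\nu=\frac12$ we have $\tau=\gamma$ and $\psi'(\nu)=\pi^2/2$. So \eqref{Llog} gives
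\[
\Lambda^{[4]}=-\frac1{2L}+\frac{\pi^2}{12L^3}+O(L^{-4}).
\]
Folding the integral \eqref{phase} onto $(0,\pi)$ gives the stated phase $\vartheta$. Now apply Theorem~\ref{general}(i).
\end{proof}

\section{Counterexamples}\label{sCounter}

We use the following classical facts for a weight $w$ with $\int_0^\pi\log w(\cos\theta)\,\dd\theta>-\infty$. They follow from \cite[Theorem 2.4.1]{Si} and \cite[Theorem 11.5]{Sz}. First, $b_n\to\frac12$. Second, there is a real measurable function $\varsigma$ such that
\begin{equation}\label{szego}
\sqrt{w(\cos\theta)\sin\theta}\;p_n(\cos\theta)-\sqrt{2/\pi}\,\cos(n\theta+\varsigma(\theta))\to0\qquad\text{in }L^2(0,\pi).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{sharp}(i)]
Let $\mathcal X$ be the Banach space of real $C^r$ functions supported in $J$. If the claim fails, then $\mathcal X$ is the union of the closed sets
\[
\mathcal X_M=\Big\{U:\ \big|\log b_n^2(w\E^U)-\log b_n^2(w)\big|\le\frac M{n^r\log n}\ \text{ for all }n\ge2\Big\},\qquad M=1,2,\dots.
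\]
By Baire's theorem, one of them has an interior point $U_0$. Let $p_n$ be the orthonormal polynomials of $w_1=w\E^{U_0}$.

The number $b_n^2$ is the ratio of the squared norms of the monic polynomials of degrees $n+1$ and $n$. We apply Lemma~\ref{LC} to both, with $\mathcal L$ the leading coefficient. For all $U$ in a fixed ball around $0\in\mathcal X$, this gives
\[
\int U\,(p_{n+1}^2-p_n^2)\,w_1\,\dd x=O\Big(\frac1{n^r\log n}+\|U\|_\infty^2\Big).
\]
Let $\phi(\theta)$ be smooth and supported in $\arccos J$. For small fixed $\varepsilon>0$, the real and imaginary parts of $\varepsilon n^{-r}\phi(\theta)\E^{\I(2n+1)\theta}$ lie in that ball for all $n$. Hence
\[
\int\phi(\theta)\E^{\I(2n+1)\theta}(p_{n+1}^2-p_n^2)\,w_1\,\dd x\to0.
\]
By \eqref{szego}, the measure $(p_{n+1}^2-p_n^2)w_1\,\dd x$ differs from $-\frac2\pi\sin\theta\,\sin((2n+1)\theta+2\varsigma)\,\dd\theta$ by $o(1)$ in total variation. By the Riemann--Lebesgue lemma, the limit is therefore $\frac1{\pi\I}\int\phi\,\E^{-2\I\varsigma}\sin\theta\,\dd\theta$. This cannot vanish for all $\phi$, a contradiction.

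If $w\E^U$ satisfied \eqref{magnus} (for $r=2$) or the conclusion of Theorem~\ref{bulk} (for $r=1$), then $b_n(w\E^U)-b_n(w)$ would be $O(1/(n^r\log n))$. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(ii)]
Take
\[
w(x)=(1-x)^\alpha(1+x)^\beta\exp V\Big(\frac12\log\frac4{1-x}\Big),\qquad V(s)=\log s+s^{-1/4}\sin\sqrt s.
\]
This weight is positive and real analytic on $(-1,1)$, and it satisfies \eqref{limits}. The associated $f$ is $2$-admissible, with $\rho=\frac12$, $v_-=0$, and $v_+(t)=V(t+\frac32\log2)$ for $t\ge-\log2$. Theorem~\ref{general}(ii) with $K=3$ and Proposition~\ref{Pcoef} give, at $t=\log2n$,
\[
4n^2a_n-(\beta^2-\alpha^2)=\alpha v_+'-\tfrac14v_+'^2+\big(\tfrac12+\alpha\tau\big)v_+''+O(t^{-3/2}).
\]
For $\alpha\ne0$ the right side is $\frac\alpha2t^{-3/4}\cos\sqrt t+O(t^{-1})$. For $\alpha=0$ it is $-\frac18t^{-5/4}\sin\sqrt t+O(t^{-3/2})$. In neither case does it have the form $8B/t+O(t^{-2})$ that \eqref{magnus} requires.
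\end{proof}

\appendix
\section{Proofs of the auxiliary lemmas}\label{app}

\begin{proof}[Proof of Lemma~\ref{LS}]
Put $d=\jb\xi$, and split $\varphi=\varphi_1+\varphi_2$ with a smooth cutoff at scale $d$, so that $\varphi_1$ is supported in $I_\xi$ and $\varphi_2=0$ on $[\xi-d/3,\xi+d/3]$.

By Privalov's theorem, the Cauchy integral of a compactly supported $C^{r,\delta}$ function is $C^{r,\delta}$ up to the real axis, with a corresponding norm bound. After rescaling, the Cauchy integral of $\varphi_1$ thus has norm at most $CAd^\sigma$ on $I'_\xi$. Also $\int|\varphi_1(x)/x|\,\dd x\le CAd^\sigma$, because $|x|\ge d/C$ on the support of $\varphi_1$.

For $\zeta\in I'_\xi$ and $x$ in the support of $\varphi_2$, we have $|x-\zeta|\ge(|x|+d)/C$. Hence
\[
d^k\Big|\partial_\zeta^k\Big(\frac1{x-\zeta}-\frac1x\Big)\Big|\le\frac{Cd}{|x|(|x|+d)},\qquad0\le k\le r+1.
\]
The integral of the right side against $A\jb x^\sigma$ over $|x|\ge\frac12$ is at most $CAd^\sigma$. This proves the first claim. The second follows in the same way, with a cutoff that is supported in $[-5,5]$ and equals $1$ on $[-\frac92,\frac92]$.
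\end{proof}

\begin{proof}[Proof of Lemma~\ref{LE}]
We have $\db\cE F=\frac12\int F'(\xi+ys)(1+\I s)\mathsf k(s)\,\dd s$, and the moments of order $0$ and $1$ of $(1+\I s)\mathsf k$ vanish. Subtracting from $F'$ its Taylor polynomial of degree $r-1$ at $\xi$ gives \eqref{E1}. Integrating by parts in $s$ gives \eqref{E2}. For the last claim, use \eqref{E1} if $y\le\jb\xi/4$ and \eqref{E2} otherwise. In the second case $y>\frac14$ and $|\xi|+y\le5y$, so the factor $\E^{-y/2}$ absorbs all powers of $y$ and $\jb\xi$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LK}]
The region $|\zeta'-\zeta|\ge\jb\zeta/2$ contributes at most $2\|\varpi\|_{L^1}/\jb\zeta$. In the complementary disc, $\jb{\zeta'}\ge\jb\zeta/2$, so $\varpi(\zeta')\le C\jb\zeta^{-1-\delta/2}\E^{-|\im\zeta'|/4}$. The integral of $\E^{-|\im\zeta'|/4}|\zeta-\zeta'|^{-1}$ over this disc is at most $C\log(2+|\zeta|)$. This proves the estimate, and with it the bound for the norm.

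Since $W\in L^1\cap L^\infty$, the functions $\cK_WX$ with $\|X\|_\infty\le1$ are equicontinuous. By the estimate they also decay uniformly at infinity. Compactness follows from the Arzel\`a--Ascoli theorem.
\end{proof}

\end{document}
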